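# Harmonic maps with prescribed degrees on the boundary of a multiply connected domain and charges of condensers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma$ be a smooth finitely connected plane domain, or any compact bordered Riemann surface. We study the critical points of the Dirichlet energy among maps $u:\Sigma\to\mathbb C$ with $|u|=1$ on $\partial\Sigma$, and we determine, up to a bounded error, which boundary degrees they can have. The degree vectors of the non-conformal critical points form a set at finite Hausdorff distance from finitely many explicit lines. These lines are spanned by the charge vectors of the condensers obtained by dividing the boundary components into two groups. We also prove that the degrees of any critical point determine its energy up to an exponentially small error, and that only finitely many classes contain a non-conformal local minimizer. The obstruction comes from uniform estimates based on the Hopf differential. The solutions are constructed by a min-max argument for a relaxed, compact problem.

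## 1. Introduction and statement of the results

Let $\Sigma$ be a compact connected Riemann surface of genus $g$ with boundary components $\Gamma_1,\dots,\Gamma_k$, $k\ge1$. The main example is the closure of a smooth bounded plane domain with $k-1$ holes. This paper concerns the *semi-stiff* problem for $u:\Sigma\to\mathbb C$:
$$
\Delta u=0\ \text{ in }\Sigma,\qquad |u|=1\ \text{ and }\ u\wedge\partial_\nu u=0\ \text{ on }\partial\Sigma. \tag{1}
$$
Here $\nu$ is the outer normal and $x\wedge y=\operatorname{Im}(\bar xy)$. By a solution we mean a critical point of
$$
E(u)=\frac12\int_\Sigma|\nabla u|^2\qquad\text{in}\qquad \mathcal I=\{u\in H^1(\Sigma,\mathbb C):\ |u|=1\text{ a.e. on }\partial\Sigma\},
$$
for compactly supported variations and for the variations $ue^{i\lambda\psi}$, $\psi\in C^\infty(\Sigma,\mathbb R)$. Solutions are also known as free boundary harmonic maps into the disc. Their traces are the $\frac12$-harmonic maps of Da Lio and Rivière [9], and they arise in the optimization of Steklov eigenvalues in a conformal class [14].

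We orient each $\Gamma_j$ as part of $\partial\Sigma$. For $\mathbf d\in\mathbb Z^k$ we set $|\mathbf d|=\sum|d_j|$ and
$$
\mathcal I_{\mathbf d}=\{u\in\mathcal I:\ \deg(u,\Gamma_j)=d_j\text{ for all }j\},\qquad m(\mathbf d)=\inf_{\mathcal I_{\mathbf d}}E .
$$
These classes are not weakly closed. The basic question is which of them contain a solution, and which contain a minimizer.

The question comes from Ginzburg–Landau theory. Berlyand and Mironescu [3], and Berlyand, Golovaty and Rybalko [2], showed that on an annulus the existence of minimizers depends on the capacity; see also [11]. For a small Ginzburg–Landau parameter, local minimizers with prescribed degrees were found by Berlyand and Rybalko [5] in annuli, and by Dos Santos [10] in multiply connected domains.

We call $u$ *conformal* if it is holomorphic or antiholomorphic. The non-constant holomorphic solutions are the proper holomorphic maps onto the disc, studied by Ahlfors [1]. Their degrees lie in $\mathbb Z_{>0}^k$. They fill this orthant when $g=0$, and contain a translate of it in general (see [17]). The problem is therefore to describe
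$$
\mathcal D(\Sigma)=\{\mathbf d\in\mathbb Z^k:\ \mathcal I_{\mathbf d}\text{ contains a non-conformal solution of (1)}\}.
$$

For the disc, Berlyand, Mironescu, Rybalko and Sandier [4] proved that $\mathcal D$ is empty. For the annulus, Hauswirth and Rodiac [16] proved that $\mathcal D$ lies in the line $d_1+d_2=0$, each non-zero lattice point of which carries a radial solution. (Their class $\mathcal I_{p,q}$ is our $\mathcal I_{(p,-q)}$.) We know of no description of $\mathcal D$ when $k\ge3$. Counting zeros in the manner of Eells and Wood [12] gives the necessary condition
$$
|d_1+\dots+d_k|\le 2g+k-2, \tag{2}
$$
which contains both known obstructions. We show that for $k\ge3$ this condition is far from sufficient, and that the answer depends on the conformal structure.

**Definition 1.1.** A sign vector $\epsilon\in\{\pm1\}^k$ is **mixed** if it is not constant. Let $V_\epsilon$ be the harmonic function equal to $\epsilon_j$ on $\Gamma_j$. Its **charge vector** $\kappa(\epsilon)\in\mathbb R^k$ is given by
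$$
\kappa_j(\epsilon)=\frac1{2\pi}\int_{\Gamma_j}\partial_\nu V_\epsilon .
$$

If $\epsilon$ is constant then $\kappa(\epsilon)=0$. If it is mixed, Hopf's lemma gives $\epsilon_j\kappa_j(\epsilon)>0$ for every $j$. Our main result is the following.

**Theorem 1.1.** *There is a constant $C=C(\Sigma)$ with the following properties.*

1) *For every $\mathbf d\in\mathcal D(\Sigma)$ there are a sign vector $\epsilon$ and $t\ge0$ such that $|\mathbf d-t\kappa(\epsilon)|\le C$.*
2) *For every mixed $\epsilon$ and every $t\ge0$ there is $\mathbf d\in\mathcal D(\Sigma)$ such that $|\mathbf d-t\kappa(\epsilon)|\le C$ and $\epsilon_jd_j>0$ for all $j$.*

*Thus, for $k\geq 2$, the set $\mathcal D(\Sigma)$ is at finite Hausdorff distance from the union of the $2^{k-1}-1$ lines $\mathbb R\kappa(\epsilon)$, $\epsilon$ mixed.*

In particular every multiply connected domain carries non-conformal solutions in infinitely many classes. The number of these classes with $|\mathbf d|\le R$ is of order $R$, whereas (2) allows a number of order $R^{k-1}$. For instance, if one more hole is made in an annulus, however small, then $\mathcal I_{(n,-n,0)}$ contains no solution for large $n$.

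Let $H_j$ be the harmonic function equal to $1$ on $\Gamma_j$ and to $0$ on the other components. The *capacity matrix* of $\Sigma$ has entries $c_{jl}=\int_\Sigma\nabla H_j\cdot\nabla H_l$.

**Corollary 1.1.** *Let $\Sigma$ and $\Sigma'$ both have $k\ge2$ boundary components. Then $\mathcal D(\Sigma)$ and $\mathcal D(\Sigma')$ are at finite Hausdorff distance if and only if the two capacity matrices are proportional.*

The second result is an a priori estimate for all solutions. It supplies, in each class, the energy bound which is a hypothesis in the bubbling analysis of Laurain and Petrides [18].

**Theorem 1.2.** *There are $C,c>0$, depending only on $\Sigma$, such that every solution $u\in\mathcal I_{\mathbf d}$ satisfies*
$$
\big|E(u)-\pi|\mathbf d|\big|\le Ce^{-c|\mathbf d|}.
$$
*For the solutions constructed in Theorem 1.1, point 2), the quantity $\pi|\mathbf d|-E(u)$ lies between two positive multiples of $|\mathbf d|\,e^{-2|\mathbf d|/|\kappa(\epsilon)|}$.*

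The last result concerns stability and minimizers. The Morse index is taken with respect to variations of the boundary phase.

**Theorem 1.3.**

1) *Non-conformal solutions of bounded Morse index have bounded degrees and bounded energy. In particular, outside $\pm\mathbb Z^k_{>0}$, only finitely many classes contain a local minimizer of $E$.*
2) *For each mixed $\epsilon$ there are $\gamma_\epsilon>0$ and $\mathbf d^\epsilon$, with $\epsilon_jd_j^\epsilon>0$, such that $m(\mathbf d^\epsilon)$ is attained, and $m(\mathbf d)=\pi|\mathbf d|-\gamma_\epsilon$ whenever $\epsilon_jd_j\ge\epsilon_jd^\epsilon_j$ for all $j$.*
3) *There is a finite set $F\subset\mathbb Z^k$ such that $m(\mathbf d)=\min_{\mathbf d'\in F}\big(m(\mathbf d')+\pi|\mathbf d-\mathbf d'|\big)$ for every $\mathbf d\in\mathbb Z^k$.*

As in [4, 16], we start from the Hopf differential. It is no longer explicit, so we replace computation by uniform estimates. We show that $\log|\partial u/\partial\bar u|$ equals a multiple of some $V_\epsilon$ on $\partial\Sigma$, up to an error bounded in $L^1$. Its fluxes then give the degrees.

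For existence, we subtract $\pi\sum\epsilon_jd_j$ from $E$ and relax $|u|=1$ to $|u|\le1$. The new problem is compact, and its critical points of negative value turn out to solve (1). We find them by an argument of Clark's type [8], using Moreau's proximal map [19]. The use of Borsuk's theorem to locate the critical values is modelled on the theory of widths of analytic functions [13]. The regularity step uses an idea of Peller and Khrushchev [20].

Section 2 contains preliminaries, and Section 3 the estimates that come from the Hopf differential. The necessary conditions are proved in Section 4, and the solutions are constructed in Section 5. Section 6 proves Theorem 1.3. Two lemmas of function theory are proved in the appendices.

## 2. Preliminaries

### 2.1. Notations and definitions

* The letters $C,c$ denote positive constants depending only on $\Sigma$, and $x\asymp y$ means $cy\le x\le Cy$. The letter $U$ denotes a compact subset of the interior of $\Sigma$, and $C_U,c_U$ may also depend on $U$.
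* Near $\Gamma_j$ we fix a holomorphic coordinate $z=e^\zeta$, $\zeta=-s+i\theta$, in which $\Gamma_j=\{s=0\}$ and $\Sigma=\{s\ge0\}$. Gluing in the discs $D_j=\{|z|\ge1\}\cup\{\infty\}$ gives a closed surface $X$ of genus $g$.
* The functions $V_\epsilon$ extend harmonically across $\partial\Sigma$ by reflection. We fix $s_0>0$ so small that the *collars* $\{|s|\le2s_0\}$ are disjoint and $-\epsilon_j\partial_sV_\epsilon\ge c$ on the $j$-th collar, for every mixed $\epsilon$. We fix a cut-off $\chi(s)$, equal to $1$ for $|s|\le s_0$ and supported in $|s|<2s_0$.
* We give $X$ a smooth conformal metric equal to $ds^2+d\theta^2$ on the collars. Thus $\partial_\nu=-\partial_s$. The distance to $\partial\Sigma$ is $\rho$. Norms of $(1,0)$-forms are normalized so that $|d\zeta|=1$ on the collars. Since the curvature is bounded, every non-zero holomorphic $1$-form $\alpha$ satisfies
$$\Delta\log|\alpha|\ge-C. \tag{3}$$
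* Given $\epsilon$, we write $\Gamma_\pm$ and $D_\pm$ for the unions of the $\Gamma_j$ and of the $D_j$ with $\epsilon_j=\pm1$. We put $X_\pm=\Sigma\cup D_\pm$, so that $\partial X_\pm=\Gamma_\mp$.
* Sobolev spaces are written $H^s$ and Hardy spaces $\mathcal H^p$.

### 2.2. First properties of solutions

For a harmonic map $u$, the forms $\alpha=2\partial u$ and $\beta=2\partial\bar u$ are holomorphic, and
$$
|\nabla u|^2=\tfrac12(|\alpha|^2+|\beta|^2),\qquad \operatorname{Jac}u=\tfrac14(|\alpha|^2-|\beta|^2).
$$
In the collars we write $\alpha=A\,d\zeta$ and $\beta=B\,d\zeta$, where $A=-u_s-iu_\theta$ and $\bar B=-u_s+iu_\theta$.

Solutions of (1) are smooth up to the boundary (Scheven [21]; see also [18]), and $|u|\le1$ by the maximum principle. On $\partial\Sigma$ we write locally $u=e^{i\varphi}$, and we put $\varphi'=\partial_\theta\varphi$ and $\partial_\nu u=\sigma u$. If $u$ is not constant, then $\sigma>0$ by Hopf's lemma. On $\partial\Sigma$ we have
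$$
A=au,\quad B=b\bar u,\qquad\text{where}\quad a=\sigma+\varphi',\quad b=\sigma-\varphi'. \tag{4}
$$
Moreover $2E(u)=\int_{\partial\Sigma}\sigma$. For a non-constant holomorphic solution, $\varphi'=\sigma>0$. Hence every conformal solution satisfies $E(u)=\pi|\mathbf d|$.

### 2.3. A lower semicontinuous functional and minimizing sequences

We identify $w\in L^2(\partial\Sigma,\mathbb C)$ with its harmonic extension. Its Fourier coefficients on $\Gamma_j$ are $\hat w_j(n)$, and we put $(w,w')=\operatorname{Re}\int_{\partial\Sigma}w\overline{w'}\,d\theta$. Given a sign vector $\epsilon$, let $Lw=\partial_\nu w+i\epsilon_j\partial_\theta w$ on $\Gamma_j$. With $A$ and $B$ associated to $w$,
$$
Lw=\bar B\ \text{ on }\Gamma_+,\qquad Lw=A\ \text{ on }\Gamma_- . \tag{5}
$$
Separation of variables in the collars shows that the Dirichlet-to-Neumann map is the Fourier multiplier $|n|$ plus a symmetric operator $S$, which is continuous from $H^{-1}(\partial\Sigma)$ to $C^\infty(\partial\Sigma)$. We therefore define $\frac12(Lw,w)$ on all of $L^2$ by
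$$
J_\epsilon(w)=\pi\sum_{j}\sum_{n\in\mathbb Z}(|n|-\epsilon_jn)|\hat w_j(n)|^2+\tfrac12(Sw,w)\ \in(-\infty,+\infty].
$$
This functional is lower semicontinuous for the $H^{-1}$ norm. For $w\in H^{1/2}$,
$$
J_\epsilon(w)=E(w)-\frac12\sum_j\epsilon_j\int_{\Gamma_j}w\wedge w_\theta=E(w)-\pi\sum_j\epsilon_j\sum_nn|\hat w_j(n)|^2 . \tag{6}
$$
If moreover $|w|=1$, the last inner sum is the degree [6], so that $J_\epsilon(w)=E(w)-\pi\sum\epsilon_jd_j$.

The next lemma contains the price lemma of [3] and the insertion of bubbles of [10]. We include a proof valid on any surface.

**Lemma 2.1.** *We have $m(\mathbf d)\le m(\mathbf d')+\pi|\mathbf d-\mathbf d'|$ for all $\mathbf d,\mathbf d'$. For each $\mathbf d$, equality holds for some $\mathbf d'$ such that $m(\mathbf d')$ is attained.*

*Proof.* Let $P_-$ be the projection on negative frequencies. Then
$$
\sum_{n<0}|n||\hat w(n)|^2=\sum_{l\ge0}\|P_-(z^lw)\|^2_{L^2(d\theta/2\pi)} . \tag{7}
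$$
This does not increase when $w$ is multiplied by an automorphism $\phi$ of the disc, because $P_-(\phi f)=P_-(\phi P_-f)$. Multiply $w$ on $\Gamma_j$ by automorphisms tending to $1$ a.e., and use (6) with $\epsilon_j=1$. The degree $d_j$ increases by one, and $E$ increases by at most $\pi+o(1)$. Conjugation lowers $d_j$ at the same cost. This gives the inequality.

Now take a minimizing sequence of harmonic maps for $m(\mathbf d)$, with weak limit $u\in\mathcal I_{\mathbf d'}$. Choose $\epsilon$ with $\epsilon_j(d_j-d_j')\ge0$. Lower semicontinuity of $J_\epsilon$ gives $E(u)+\pi|\mathbf d-\mathbf d'|\le m(\mathbf d)$, and the second claim follows. ∎

## 3. Hopf differentials and a priori estimates

In this section $u\in\mathcal I_{\mathbf d}$ is a non-conformal solution. Up to a factor $4$, its Hopf differential is $Q=\alpha\beta\not\equiv0$. In the collars $Q=q\,d\zeta^2$, and by (4)
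$$
q=ab=\sigma^2-\varphi'^2\quad\text{on }\partial\Sigma .
$$
Since $q$ is real there, $Q$ extends holomorphically to the double of $\Sigma$. It therefore belongs to a fixed finite-dimensional space. It has $2(2g+k-2)$ zeros in $\Sigma$, if boundary zeros are counted with weight $\frac12$. We set
$$
\eta=\max_\Sigma|Q|^{1/2},\qquad \omega=\log\frac{|\alpha|}{|\beta|},\qquad v=1-|u|^2,\qquad \delta=\int_\Sigma v .
$$

**Lemma 3.1.** *The norms of $\log(|Q|/\eta^2)$ in $L^1(\Sigma)$ and in $L^1(\partial\Sigma)$ are at most $C$.*

*Proof.* The differential $Q/\eta^2$ lies in a fixed compact set of non-zero holomorphic quadratic differentials on the double. Fix an element of this set and a point. By Hurwitz's theorem, near that point all nearby differentials factor as a monic polynomial of fixed degree with bounded roots, times a function whose modulus is uniformly bounded above and below. This gives local bounds, and we conclude by compactness. ∎

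**Lemma 3.2.** *For every $\psi\in C^2(\Sigma,\mathbb R)$,*
$$
\Big|\,2\int_{\partial\Sigma}\psi\varphi'-\int_{\partial\Sigma}\omega\,\partial_\nu\psi+\int_\Sigma\omega\,\Delta\psi\,\Big|\le4\pi(2g+k-2)\max|\psi| . \tag{8}
$$

*Proof.* The function $\omega$ is harmonic away from the zeros of $Q$. Near such a zero, in the interior or on the boundary, it is a smooth function plus $(\operatorname{ord}\alpha-\operatorname{ord}\beta)$ times the logarithm of the modulus of a local coordinate. On $\partial\Sigma$ we have $A/B=(a/b)e^{2i\varphi}$. The Cauchy–Riemann equations thus give $\partial_\nu\omega=2\varphi'$ away from the zeros. Apply Green's formula after removing small discs and half-discs around the zeros. ∎

The choice $\psi=1$ gives (2).

The Green function of $\Sigma$ satisfies $G(x,y)\ge c\rho(x)\rho(y)$ and $\int G(x,y)\,dx\le C\rho(y)$. This gives the uniform Hopf lemma (cf. [7]): a smooth superharmonic function $w$ vanishing on $\partial\Sigma$ satisfies
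$$
w\ge c\rho\int_\Sigma w . \tag{9}
$$
We have $-\Delta v=|\alpha|^2+|\beta|^2$, and $\partial_sv=2\sigma$ on $\partial\Sigma$. Hence
$$
v\ge c\delta\rho,\qquad \sigma\ge c\delta . \tag{10}
$$

**Lemma 3.3.** *There is $\mathbf e\in\mathbb S^1$ such that the harmonic function $h=1-\langle u,\mathbf e\rangle=\frac12(v+|u-\mathbf e|^2)$ satisfies*
$$
h\le C_U\delta\ \text{ on }U,\qquad \int_0^{2\pi}h(s,\theta)\,d\theta\le C\delta\quad(0\le s\le s_0)\ \text{ in each collar}. \tag{11}
$$
*Moreover $|\alpha|+|\beta|\le Cv/\rho+2\eta$ in $\Sigma$.*

*Proof.* For an interior point $x$, choose $\mathbf e_x\in\mathbb S^1$ with $\langle u(x),\mathbf e_x\rangle=|u(x)|$. Then $h_x=1-\langle u,\mathbf e_x\rangle$ is positive and harmonic, and $h_x(x)\le v(x)$.

A fixed interior disc contains a point $x$ with $v(x)\le C\delta$. Take $h=h_x$ for this point. Harnack's inequality gives the first bound in (11). The second follows because the integral is an affine function of $s$.

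For arbitrary $x$, the gradient estimate for positive harmonic functions gives, at $x$,
$$
\big||\alpha|-|\beta|\big|\le|\bar{\mathbf e}_x\alpha+\mathbf e_x\beta|=2|\nabla h_x|\le Cv/\rho .
$$
It remains to note that $\min(|\alpha|,|\beta|)\le\eta$. ∎

Write $v=v_1+v_2$, where $-\Delta v_1=|\alpha|^2$, $-\Delta v_2=|\beta|^2$, and $v_1=v_2=0$ on $\partial\Sigma$.

**Lemma 3.4.** *There is a real function $\ell$ on $\partial\Sigma$, with $\|\ell\|_{C^2}\le C$, such that*
$$
a=\partial_sv_1+\delta\ell,\qquad b=\partial_sv_2-\delta\ell . \tag{12}
$$
*Moreover $|\nabla u|\le C_U\delta$ on $U$, and*
$$
\eta\le C\delta,\qquad |\alpha|+|\beta|\le Cv/\rho . \tag{13}
$$

*Proof.* The $1$-form $u\wedge du=\operatorname{Im}(\bar u\,du)$ is coclosed and vanishes on $\nu$. Its differential is $\frac12(|\alpha|^2-|\beta|^2)$ times the area form. Therefore
$$
\xi=u\wedge du+\tfrac12*d(v_1-v_2)
$$
is closed, coclosed, and vanishes on $\nu$. Such forms make up a finite-dimensional space, and they are determined by their periods along finitely many fixed interior loops.

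By (11) and interior estimates, $|u-\mathbf e|^2+|\nabla u|^2\le C_U\delta$ on each $U$. Since $0\le v_1,v_2\le v$, it follows that $|\nabla v_1|+|\nabla v_2|\le C_U\delta$. The forms $u\wedge du$ and $(u-\mathbf e)\wedge du$ have the same periods. So the periods of $\xi$ are $O(\delta)$, and $\|\xi\|_{C^2(\Sigma)}\le C\delta$.

Put $\delta\ell=\xi(\partial_\theta)=\varphi'-\frac12\partial_s(v_1-v_2)$. Together with $\sigma=\frac12\partial_s(v_1+v_2)$, this gives (12).

Next, $\bar u\,du=-\frac12dv+i\,u\wedge du$ is now known to be bounded by $C_U\delta$ on $U$. If $\delta$ is small, then $|u|\ge\frac12$ on $U$, and so $|\nabla u|\le C_U\delta$. Otherwise the same bound follows from $|\nabla u|^2\le C_U\delta$. All norms of $Q$ are equivalent, so $\eta\le C\delta$. The last inequality follows from Lemma 3.3 and (10). ∎

## 4. Necessary conditions on the degrees and on the energy

We say that a solution has *monotone phase* if $\varphi'$ vanishes nowhere on $\partial\Sigma$.

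### 4.1. The case of a non-monotone phase: bounded energy

**Proposition 4.1.** *If $u\in\mathcal I_{\mathbf d}$ is a non-conformal solution and $\varphi'$ vanishes somewhere, then $E(u)+|\mathbf d|\le C$.*

*Proof.* At a zero of $\varphi'$ we have $q=\sigma^2$. Hence $\eta\asymp\delta$ by (10) and (13). By (13) again,
$$
|\omega|=2\log\max(|\alpha|,|\beta|)-\log|Q|\le C+\frac{2v}{\delta}+2\log\frac1\rho-\log\frac{|Q|}{\eta^2}.
$$
Lemma 3.1 then gives $\|\omega\|_{L^1(\Sigma)}\le C$.

Replacing $u$ by $\bar u$ if necessary, we may assume $\int v_2\ge\delta/2$. By (9), $\partial_sv_2\ge3c_0\delta$ on $\partial\Sigma$ for some $c_0=c_0(\Sigma)>0$. Also $\partial_sv_1\ge0$. From (12) and $|ab|\le\eta^2\le C\delta^2$ we deduce:

* where $\ell\le2c_0$, we have $b\ge c_0\delta$, and hence $|a|\le C\delta$;
* where $\ell\ge c_0$, we have $a\ge c_0\delta$, and hence $|b|\le C\delta$.

Fix a smooth function $\Theta:\mathbb R\to[-1,1]$ equal to $-1$ on $(-\infty,c_0]$ and to $1$ on $[2c_0,\infty)$. With $\psi=\Theta(\ell)$, we have on all of $\partial\Sigma$
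$$
\sigma-\psi\varphi'=\frac{1-\psi}2\,a+\frac{1+\psi}2\,b\le C\delta\le C.
$$
Extend $\psi$ to $\Sigma$ as $\chi(s)\psi(\theta)$. Then $\partial_\nu\psi=0$ and $\|\psi\|_{C^2}\le C$, so (8) gives $\int\psi\varphi'\le C$. Thus $2E(u)=\int\sigma\le C$. The degrees are bounded because $|\varphi'|\le\sigma+\eta$. ∎

### 4.2. The case of a monotone phase: charges of a condenser

**Proposition 4.2.** *Let $u\in\mathcal I_{\mathbf d}$ be a non-conformal solution with monotone phase. Let $\epsilon_j$ be the sign of $\varphi'$ on $\Gamma_j$, and put $\kappa=\kappa(\epsilon)$, $N=|\mathbf d|$ and $\mu=|\varphi'|-\sigma$.*

1) *If $\epsilon$ is constant, then $N+E(u)\le C$. If $\epsilon$ is mixed, then*
$$
\Big|\mathbf d-\frac N{|\kappa|}\kappa\Big|\le C,\qquad |E(u)-\pi N|\le CNe^{-2N/|\kappa|}.
$$
2) *If $\epsilon$ is mixed and $\mu\ge0$, then $\pi N-E(u)\asymp Ne^{-2N/|\kappa|}$.*
3) *We have $|\mu|\le C\delta e^{-cN}$ on $\partial\Sigma$, and $|\nabla u|\le C_U\delta e^{-c_UN}$ on $U$.*

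*Proof.* Put $p=\sigma+|\varphi'|$. Then $p\ge c\delta$ and $\mu=-q/p$. The pair $(a,b)$ equals $(p,-\mu)$ on $\Gamma_+$ and $(-\mu,p)$ on $\Gamma_-$. The main point is to show that $\log p$ is within bounded $L^1$ distance of one and the same constant on all boundary components.

**Step 1: the degrees in terms of $p$.** On $\Gamma_l$ we have $\omega=\epsilon_l\log(p^2/|q|)$. Take $\psi=H_j$ in (8), and note that $\int_{\partial\Sigma}V_\epsilon\,\partial_\nu H_j=2\pi\kappa_j$. Using Lemma 3.1, we obtain for every constant $M>0$
$$
\big|\mathbf d-\log(M/\eta)\,\kappa\big|\le C+C\|\log(p/M)\|_{L^1(\partial\Sigma)} . \tag{14}
$$

**Step 2: an upper bound for $p$.** Let $\Gamma_j\subset\Gamma_+$, and let $\mathcal M(s)$ be the mean of $\log|A(s,\cdot)|$. This function is convex. Since $A=pu$ has winding number $d_j$ on $\Gamma_j$, we have $\mathcal M'(0)=-d_j\ge-N$. So $\mathcal M(0)\le\mathcal M(s_0/N)+s_0$. By (13) and (11), the mean of $|A|$ on $\{s=s_0/N\}$ is at most $CN\delta$. Jensen's inequality gives
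$$
\frac1{2\pi}\int_{\Gamma_j}\log p\le\log(CN\delta). \tag{15}
$$
On $\Gamma_-$ the same bound follows by using $B$.

**Step 3: decay in the interior.** For bounded $N$, point 3) follows from Lemma 3.4. So let $N$ be large. From $p\ge c\delta$ and (15) we get $\|\log(p/\delta)\|_{L^1}\le C\log N$. Then (14) with $M=\delta$ gives
$$
N\le|\kappa|\,|\log(\delta/\eta)|+C\log N .
$$
Since $\eta\le C\delta$, this forces $\epsilon$ to be mixed and $\eta\le\delta e^{-cN}$. Hence $|\mu|\le\eta^2/p\le C\delta e^{-cN}$.

By (3), $\log(|\alpha|/\delta)$ is at most $C$ plus the Poisson integral of its boundary values. These values have $L^1$ norm at most $C\log N$ on $\Gamma_+$, and they are at most $-cN$ on $\Gamma_-$. The Poisson kernel is bounded above and below on $U\times\partial\Sigma$. Hence $|\alpha|\le C_U\delta e^{-c_UN}$ on $U$. The same holds for $\beta$, and 3) is proved.

**Step 4: a matching lower bound.** We claim that
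$$
p\ge\sigma\ge cN\delta . \tag{16}
$$
For bounded $N$ this is (10), so let $N$ be large. In a collar, the function
$$
\log|A|-\log v+c_1Ns
$$
is subharmonic on $\{s_0/N\le s\le s_0\}$, because $v$ is positive and superharmonic. On $\{s=s_0/N\}$ it is at most $\log(CN)$, by (13). If $c_1=c_1(\Sigma)>0$ is small, it is at most $C$ on $\{s=s_0\}$, by Step 3 and (10). The maximum principle, applied to $A$ and likewise to $B$, gives
$$
|\partial_s\log v|\le C\,\frac{|A|+|B|}{v}\le CNe^{-c_1Ns}.
$$
The integral in $s$ of the right side is bounded independently of $N$. Therefore $v(s_0/N,\theta)\ge c\,v(s_0,\theta)\ge c\delta$. The minimum principle now gives $v\ge cN\delta s$ for $0\le s\le s_0/N$, and (16) follows.

**Step 5: proof of 1).** By (15) and (16), $\|\log(p/(N\delta))\|_{L^1}\le C$. Put $t=\log(N\delta/\eta)$, so that $t\ge-C$. Then (14) gives $|\mathbf d-t\kappa|\le C$. Also
$$
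2(\pi N-E(u))=\int_{\partial\Sigma}\mu,\qquad |\mu|\le\frac{C\eta^2}{N\delta}=CN\delta e^{-2t}. \tag{17}
$$
If $\epsilon$ is constant, then $N\le C$, and so $E(u)\le C$. If $\epsilon$ is mixed, then $t=N/|\kappa|+O(1)$. In both cases 1) follows.

**Step 6: proof of 2).** If $\mu\ge0$, then Jensen's inequality, Lemma 3.1 and (15) give
$$
\int_{\partial\Sigma}\mu=\int_{\partial\Sigma}\frac{|q|}p\ge\frac{c\eta^2}{N\delta}\ge c\max\mu .
$$
On the other hand, $\mu u=-i\epsilon_ju_\theta-\partial_\nu u$ has integral zero over $\partial\Sigma$. So, by (11),
$$
\int_{\partial\Sigma}\mu=\int_{\partial\Sigma}\mu h\le C\delta\max\mu .
$$
Since $\mu\not\equiv0$, we obtain $\delta\ge c$. Therefore $\int\mu\asymp Ne^{-2t}$, and (17) concludes the proof. ∎

Propositions 4.1 and 4.2 prove **point 1) of Theorem 1.1** and **the first assertion of Theorem 1.2**.

## 5. Non-conformal solutions along each line

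We fix a mixed $\epsilon$, and write $J$, $V$, $\kappa$ for $J_\epsilon$, $V_\epsilon$, $\kappa(\epsilon)$.

### 5.1. The relaxed problem

Let $\|\cdot\|$ be the norm of $H^{-1}(\partial\Sigma)$. The set
$$
\mathcal K=\{w\in L^\infty(\partial\Sigma,\mathbb C):\ |w|\le1\}
$$
is convex, and compact for this norm. Fix $M_0>0$ with $|(Sw,w)|\le M_0\|w\|^2$. We call $u\in\mathcal K$ *stationary* if
$$
J(u)\le J(w)+M_0\|w-u\|^2\quad\text{for all }w\in\mathcal K . \tag{18}
$$

**Lemma 5.1.** *Let $0<\lambda_1\le\lambda_2$, and suppose that no stationary point has $J\in[-\lambda_2,-\lambda_1]$. Then there is an odd continuous map $\mathcal K\to\mathcal K$ which sends $\{J\le-\lambda_1\}$ into $\{J<-\lambda_2\}$.*

*Proof.* For $y\in\mathcal K$, the function $w\mapsto J(w)+M_0\|w-y\|^2$ is lower semicontinuous on $\mathcal K$, and strictly convex where it is finite. Let $Ty$ be its unique minimizer and $\Phi(y)$ its minimum. The function $\Phi$ is Lipschitz, and $\Phi\le J$. The map $T$ is odd, and it is continuous by compactness and uniqueness. Its fixed points are the stationary points, and $\Phi=J$ at these points. Finally,
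$$
\Phi(Ty)\le J(Ty)=\Phi(y)-M_0\|Ty-y\|^2 .
$$
By hypothesis, $\|Ty-y\|$ has a positive lower bound on the compact set $\{-\lambda_2\le\Phi\le-\lambda_1\}$. So a sufficiently high iterate of $T$ has the required property. ∎

**Proposition 5.1.** *A stationary point $u$ with $J(u)<0$ is a non-conformal solution of (1). It satisfies $\epsilon_j\varphi'\ge\sigma>0$ on each $\Gamma_j$, and $J(u)=E(u)-\pi|\mathbf d|$.*

*Proof.* **Step 1: the multiplier.** Let $w\in\mathcal K$ be smooth. Test (18) with $u+\lambda(w-u)$ and let $\lambda\downarrow0$. We get $(Lu,w)\ge2J(u)$. Hence $Lu$ is a measure of total variation at most $-2J(u)$.

On each $\Gamma_j$, the spectrum of $Lu-Su$ is one-sided. By the theorem of F. and M. Riesz, $Lu\in L^1$. Testing against the Fejér means of $u$ shows that
$$
\int_{\partial\Sigma}\langle Lu,u\rangle=2J(u)\le-\int_{\partial\Sigma}|Lu| .
$$
Since $|u|\le1$, it follows that, with $\mu=|Lu|$,
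$$
Lu=-\mu u,\qquad |u|=1\ \text{ a.e. on }\{\mu>0\}. \tag{19}
$$
By (5), $B$ is of class $\mathcal H^1$ along $\Gamma_+$, and $A$ is of class $\mathcal H^1$ along $\Gamma_-$.

**Step 2: $u$ is non-conformal and unimodular.** Since $J(u)<0$, the map $u$ is not constant. Suppose that $\beta\equiv0$. Then $\alpha\not\equiv0$, so $A\ne0$ a.e. on $\Gamma_-$, and $|u|=1$ a.e. there. A holomorphic function with derivative in $\mathcal H^1$ is continuous up to the boundary. Thus $u$ extends across $\Gamma_-$ by reflection. On $\Gamma_-$ we then have $2\partial_\nu u=A=-\mu u$, which contradicts Hopf's lemma for $|u|^2$.

The case $\alpha\equiv0$ is excluded in the same way, using $\Gamma_+$. So neither form vanishes identically. Consequently $\mu>0$ and $|u|=1$ a.e. on $\partial\Sigma$.

**Step 3: regularity.** On $\Gamma_j\subset\Gamma_+$ we have $u=-\bar B/|B|$. Also $\sum_{n<0}|n||\hat u_j(n)|^2<\infty$, because $J(u)$ is finite. Lemma B.1 gives $u\in H^{1/2}(\Gamma_j)$. On $\Gamma_-$ the same lemma applies to $\bar u$. Hence $u\in\mathcal I$.

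For smooth real $\psi$, the map $ue^{i\lambda\psi}$ has the same degrees as $u$. By (6) and (18), $E(u)\le E(ue^{i\lambda\psi})+O(\lambda^2)$. So $u$ solves (1), and it is smooth. Finally, (19) reads $\sigma-\epsilon_j\varphi'=-\mu\le0$. ∎

### 5.2. Two-sided estimates for the sublevel sets

We need three tools.

*Holomorphic test functions.* Let $f$ be holomorphic in the interior of $X_-$ and of class $\mathcal H^2$ along $\Gamma_+$. By (5), $Lf=0$ on $\Gamma_+$ and $Lf=2\partial_\zeta f$ on $\Gamma_-$. Hence, whenever $J(w)<\infty$,
$$
J(f+w)=J(f)+J(w)+2\operatorname{Im}\int_{\Gamma_-}\bar w\,df,\qquad J(f)=\operatorname{Im}\int_{\Gamma_-}\bar f\,df=-2\int_{D_-}\operatorname{Jac}f\le0 . \tag{20}
$$
Symmetrically, $J(\bar f)\le0$ if $f$ is holomorphic near $X_+$.

*The $\bar\partial$ equation.* Let $x_*$ be the point $z=\infty$ in one of the discs of $D_-$. The divisor $2g\,x_*$ has degree greater than $2g-2$, so it is non-special. Hodge theory therefore provides a continuous linear operator $\mathcal R$ with the following property. If $\vartheta$ is a smooth $(0,1)$-form supported in the collars, then $\bar\partial\mathcal R\vartheta=\vartheta$ on $X\setminus\{x_*\}$, and $\mathcal R\vartheta$ has at most a pole of order $2g$ at $x_*$.

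*A meromorphic function of modulus close to $e^{tV}$.* For $t\ge1$, Lemma A.1 provides a meromorphic function $R$ on $X$ of degree $n(t)=\frac12|\kappa|t+O(1)$. Its polar divisor $P$ lies in $D_+$ and its zeros lie in $D_-$. It satisfies
$$
|R|\asymp e^{tV},\qquad |dR|\le Ct|R|\qquad\text{on }\Sigma. \tag{21}
$$

**Lemma 5.2.** *For $t\ge1$ there is a continuous linear map $\Pi_t:H^{-1}(\partial\Sigma)\to\mathbb C^{n(t)+2g}$ such that $J\ge-Cte^{-2t}$ on $\mathcal K\cap\ker\Pi_t$.*

*Proof.* On the part $\{s>0\}$ of the collar of each $\Gamma_j\subset\Gamma_+$, put $w^+=\sum_{n>0}\hat w_j(n)z^n$. Put $w^+=0$ elsewhere. The function
$$
f=\chi w^+-\mathcal R(w^+\bar\partial\chi)
$$
is holomorphic in the interior of $X_-$, apart from a possible pole of order at most $2g$ at $x_*$. The requirement that $f/R$ have no pole in $D_-$ amounts to at most $n(t)+2g$ continuous linear conditions on $w$. These conditions define $\Pi_t$.

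Let $w\in\mathcal K\cap\ker\Pi_t$, with $J(w)<\infty$. Then $\|f\|_{L^2(\Gamma_+)}\le C$, so $\|f/R\|_{L^2(\Gamma_+)}\le Ce^{-t}$. Interior estimates in $X_-$ give $|f/R|+|d(f/R)|\le Ce^{-t}$ on $\Gamma_-$. By (21),
$$
|df|\le Cte^{-2t}\quad\text{on }\Gamma_- .
$$

The function $\mathcal R(w^+\bar\partial\chi)$ is holomorphic near $D_+$. Therefore $r=w-f$ has no positive frequencies on $\Gamma_+$. For a trigonometric polynomial with this property, (6) gives
$$
J(r)\ge E(r)+\frac12\int_{\partial\Sigma}r\wedge r_\theta=E(r)+\int_\Sigma\operatorname{Jac}r\ge0 .
$$
By truncation, $J(r)\ge0$ in general. Finally (20) yields
$$
J(w)=J(r)-J(f)+2\operatorname{Im}\int_{\Gamma_-}\bar w\,df\ge-Cte^{-2t}. \qquad ∎
$$

**Lemma 5.3.** *For $t\ge1$ there are a complex normed space $\mathcal F_t$, of finite dimension at least $n(t)-C$, and an odd continuous map from its unit sphere into $\mathcal K\cap\{J\le-cte^{-2t}\}$.*

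*Proof.* Consider the meromorphic $1$-forms on $X$ with divisor at least $2g\,x_*-P$. By the Riemann–Roch theorem, they form a space of dimension at least $n(t)-g-1$. Exactness on $X_-$ imposes at most $2g+k$ conditions. Let $\mathcal F_t$ be the space of the resulting primitives $f$ with $f(x_*)=0$. Let $\Gamma'$ be the union of the circles $\{s=s_0/2\}$ in the collars of $\Gamma_+$. We give $\mathcal F_t$ the norm $\max_{\Gamma'}|df/R|$.

Let $f$ have norm one. The form $df/R$ is holomorphic near $X_+$. The maximum principle in the discs bounded by $\Gamma'$, together with (21), gives $|df|\le Ce^{t(1-cs)}$ for $0\le s\le s_0/2$ in the collars of $\Gamma_+$. By (3), $|df|\le Ce^{t(1-cs_0/2)}$ on the rest of $X_-$. Integrating, we get
$$
|f|\le Ce^t/t\quad\text{on }X_- . \tag{22}
$$

Choose $y\in\Gamma'$ with $|df/R|(y)=1$. Let $\phi=\chi/(z-z(y))$ in the collar containing $y$, and $\phi=0$ elsewhere. Put $\mathcal C_y=\phi-\mathcal R\big(\bar\partial\chi/(z-z(y))\big)$, where the form is taken in that collar only. Then $\mathcal C_y$ is meromorphic on $X$. It has a simple pole at $y$, at most a pole of order $2g$ at $x_*$, and no other pole. It is bounded on $\Gamma_-$, uniformly in $y$.

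The function
$$
G_y=\Big(\frac1R-\frac1{R(y)}\Big)\mathcal C_y
$$
is holomorphic near $X_+$. By (21) and the maximum principle, $|G_y|\le Ce^t$ on $X_+$. The form $\mathcal C_y\,df$ is holomorphic in $D_-$, so its integral over $\Gamma_-$ vanishes. The residue theorem in $X_+$ then gives
$$
\Big|\int_{\Gamma_-}G_y\,df\Big|=\Big|\int_{\Gamma_-}\mathcal C_y\frac{df}R\Big|=\frac{2\pi}{|z(y)|}\ge2\pi .
$$
Thus, for some $c_2=c_2(\Sigma)>0$, a multiple of $G_y$ belongs to the convex set
$$
\mathcal G(f)=\Big\{G\text{ holomorphic near }X_+:\ |G|\le\tfrac12\text{ on }X_+,\ \ \operatorname{Im}\int_{\Gamma_-}G\,df<-c_2e^{-t}\Big\}.
$$
An element of $\mathcal G(f)$ remains admissible when $f$ is slightly perturbed, and $\mathcal G(-f)=-\mathcal G(f)$. A partition of unity on the unit sphere gives a continuous selection $G(f)\in\mathcal G(f)$. Replacing it by $\frac12(G(f)-G(-f))$ makes it odd.

By (22), the map $w=c_3te^{-t}f+\overline{G(f)}$ lies in $\mathcal K$ for a small $c_3=c_3(\Sigma)>0$. By (20), $J(w)\le-2c_2c_3te^{-2t}$. ∎

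### 5.3. End of the proofs of Theorems 1.1 and 1.2

It is enough to consider $t\ge1$. Since $n(t)=\frac12|\kappa|t+O(1)$, there is $t_0=t_0(\Sigma)>0$ such that $\dim\mathcal F_{t+t_0}>n(t)+2g$ for all $t\ge1$. By Lemmas 5.2 and 5.3 there are numbers $\lambda_1\le\lambda_2$, both comparable to $te^{-2t}$, such that:

* the unit sphere of $\mathcal F_{t+t_0}$ admits an odd continuous map into $\mathcal K\cap\{J\le-\lambda_1\}$;
* the map $\Pi_t$ does not vanish on $\mathcal K\cap\{J<-\lambda_2\}$.

Suppose that no stationary point has $J\in[-\lambda_2,-\lambda_1]$. Composing with the map of Lemma 5.1, we obtain an odd continuous map from this sphere into $\mathbb C^{n(t)+2g}\setminus\{0\}$. This contradicts the Borsuk–Ulam theorem.

So such a stationary point $u$ exists. By Proposition 5.1, it is a non-conformal solution with monotone phase, with signs $\epsilon$, and with $\mu\ge0$. Let $\mathbf d$ be its degree vector and $t'=|\mathbf d|/|\kappa|\ge c$. Point 2) of Proposition 4.2 gives
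$$
t'e^{-2t'}\asymp\pi|\mathbf d|-E(u)=-J(u)\asymp te^{-2t}.
$$
Hence $|t-t'|\le C$. By point 1) of the same proposition, $|\mathbf d-t\kappa|\le C$. This completes the proofs of **Theorems 1.1 and 1.2**. ∎

*Proof of Corollary 1.1.* We have $2\pi\kappa_j(\epsilon)=\sum_lc_{jl}\epsilon_l$. Proportional matrices therefore give the same lines.

Conversely, suppose that the two sets are at finite Hausdorff distance. Each mixed orthant contains exactly one of the rays, so $\kappa'(\epsilon)$ is a positive multiple of $\kappa(\epsilon)$ for each mixed $\epsilon$. Take $\epsilon$ with a single positive entry, in position $l$. Since $\sum_lc_{jl}=0$, we get $c'_{jl}=\lambda_lc_{jl}$ for all $j$, for some $\lambda_l>0$. Both matrices are symmetric, and $c_{jl}<0$ for $j\ne l$ by Hopf's lemma. So all the $\lambda_l$ are equal. ∎

## 6. Morse index and minimizers

The Morse index of a solution $u$ is the index of the second variation of $\lambda\mapsto E(ue^{i\lambda\psi})$, where $\psi\in C^\infty(\partial\Sigma,\mathbb R)$ and the boundary values are extended harmonically.

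*Proof of Theorem 1.3.* 1) Fix an integer $I$. We show that a non-conformal solution with $N=|\mathbf d|$ large has index greater than $I$. The bound on the energy then follows from Theorem 1.2.

By Section 4, such a solution has monotone phase and a mixed sign vector $\epsilon$. Since $Lu=-\mu u$, formula (6) shows that the coefficient of $\lambda^2$ in $E(ue^{i\lambda\psi})$ is
$$
\mathcal Q(\psi)=J(iu\psi)+\frac12\int_{\partial\Sigma}\mu\psi^2 .
$$
Fix a real space $W$, of dimension $I+1$, of meromorphic functions on $X$ which vanish at $x_*$ and whose only pole is the point $z=\infty$ of one disc of $D_+$. Fix a norm on $W$. By (20), $J(f)\le-c_I<0$ on its unit sphere.

Let $x_0$ be a fixed interior point, and put $u_0=u(x_0)$ and $v_0=1-|u_0|^2$. By (10) and (11), $v_0\asymp\delta$ and $\int_{\partial\Sigma}|u-u_0|^2\le C\delta$. For $f\in W$ of norm one, define the real function $\psi$ by $i\psi=f(\bar u-\bar u_0)-\bar f(u-u_0)$. It depends real-linearly on $f$. On $\partial\Sigma$,
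$$
iu\psi=v_0f-r,\qquad r=(u-u_0)(\bar u_0f+u\bar f).
$$

By reflection, the boundary values of $f$ and of $\bar f$ extend holomorphically to the collars of $\Gamma_+$, and antiholomorphically to those of $\Gamma_-$. Insert these extensions in the formula for $r$ and multiply by $\chi$. This gives an extension $\tilde r$ of $r$ to $\Sigma$.

Put $\tau=\delta e^{-cN}$, with $c$ small. By point 3) of Proposition 4.2, $|u-u_0|\le C\tau$ on the support of $\nabla\chi$. By the same point and the maximum principle, $|\beta|\le C\tau$ in the collars of $\Gamma_+$, and $|\alpha|\le C\tau$ in those of $\Gamma_-$. Hence $|\bar\partial\tilde r|\le C_I\tau$ in the former collars and $|\partial\tilde r|\le C_I\tau$ in the latter. Stokes' formula gives
$$
J(r)\le\sum_j\int_{\Sigma\,\cap\,j\text{-th collar}}\Big(\tfrac12|\nabla\tilde r|^2-\epsilon_j\operatorname{Jac}\tilde r\Big)\le C_I\tau^2,\qquad\Big|\int_{\Gamma_-}\bar r\,df\Big|\le C_I\tau .
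$$
Also $\int|\mu|\psi^2\le C_I\delta\tau$. By (20) we conclude that
$$
\mathcal Q(\psi)\le v_0^2J(f)+C_I\delta\tau\le\delta^2\big(-c_I+C_Ie^{-cN}\big).
$$
For large $N$ this is negative on the whole unit sphere of $W$. So the index exceeds $I$.

A local minimizer has index zero, and the degrees of a non-constant conformal solution lie in $\pm\mathbb Z^k_{>0}$. This proves 1).

2) The functional $J_\epsilon$ attains its minimum $-\gamma_\epsilon$ on $\mathcal K$, and $\gamma_\epsilon>0$ by Lemma 5.3. A minimizer is stationary. By Proposition 5.1 it belongs to a class $\mathcal I_{\mathbf d^\epsilon}$ with $\epsilon_jd^\epsilon_j>0$. Formula (6) gives $m(\mathbf d)\ge\pi\sum\epsilon_jd_j-\gamma_\epsilon$ for all $\mathbf d$, and this bound is attained at $\mathbf d^\epsilon$. When $\epsilon_jd_j\ge\epsilon_jd_j^\epsilon$ for all $j$, Lemma 2.1 gives the reverse inequality.

3) Let $F$ consist of $0$ and of the degree vectors of the non-conformal minimizers. It is finite by 1). Given $\mathbf d$, take $\mathbf d'$ as in Lemma 2.1. If $\mathbf d'\in F$, we are done. Otherwise $m(\mathbf d')$ is attained by a conformal map, and
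$$
m(\mathbf d)=\pi|\mathbf d'|+\pi|\mathbf d-\mathbf d'|\ge m(0)+\pi|\mathbf d| .
$$
So we may take $0$ in place of $\mathbf d'$. ∎

## Conclusion and open problems

Up to a bounded error, the capacity matrix decides in which classes problem (1) has non-conformal solutions. Our constants are not explicit, and the method does not decide whether a given class close to one of the lines is solvable.

**Open problem 1:** Describe the exact position of $\mathcal D(\Sigma)$ inside the tubes around the lines $\mathbb R\kappa(\epsilon)$.

**Open problem 2:** Determine which classes contain the non-conformal minimizers, for instance on a triply connected domain.

## Appendix A: On meromorphic functions with prescribed modulus

In the plane, the following discretization is classical in the study of Zolotarev's problem; see [15].

**Lemma A.1.** *Let $\epsilon$ be mixed and $t\ge1$. There is a meromorphic function $R$ on $X$, of degree $\frac12|\kappa|t+O(1)$, with poles in $D_+$ and zeros in $D_-$, which satisfies (21).*

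*Proof.* For a small fixed $\lambda>0$, the level set $\{\epsilon_jV=1+\lambda\}$ in the $j$-th collar is a smooth closed curve $\Gamma''_j$ in the interior of $D_j$. Let $\hat V$ be the continuous function on $X$ which equals $V$ between these curves and is locally constant beyond them. Then $\Delta\hat V=-2\pi\sum\epsilon_j\mathfrak m_j$, where $\mathfrak m_j$ is a smooth positive measure on $\Gamma''_j$ of mass $|\kappa_j|$.

Cut $\Gamma''_j$ into arcs of $t\mathfrak m_j$-mass one and a remainder of smaller mass. Choose a point in each full arc. For $\psi\in C^1(\Gamma''_j)$, the sum of $\psi$ over these points differs from $t\int\psi\,d\mathfrak m_j$ by at most $C\|\psi\|_{C^1}$. Let $P$ be the divisor formed by the points in $D_+$, and $Z$ the divisor formed by those in $D_-$. Since $\sum\kappa_j=0$, we can make their degrees equal by adding at most $k$ points.

Fix small closed discs $D'_\pm$ in the interior of $D_\pm$. Consider the classes of the divisors $Z'-P'$, where $Z'$ and $P'$ are effective of degree $g$ and supported in $D'_-$ and $D'_+$ respectively. By Jacobi's inversion theorem, they form a set with non-empty interior in the Jacobian. The Jacobian is a compact connected group, so a finite sum of copies of this set covers it. After adding a bounded number of points in $D'_\pm$, we may therefore assume, by Abel's theorem, that $Z-P$ is the divisor of a function $R$.

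Represent $\log|R|-t\hat V$ by the Green function of $X$, which is smooth off the diagonal. The estimate above shows that this function is a constant plus $O(1)$ on a fixed neighbourhood of $\Sigma$. We remove the constant by scaling $R$. The function is harmonic on that neighbourhood, so its gradient is bounded on $\Sigma$. This gives (21). ∎

## Appendix B: On the phase of a Hardy function

The operator argument in the following proof goes back to [20].

**Lemma B.1.** *Let $B\not\equiv0$ be holomorphic in $\{r_0<|z|<1\}$ and of class $\mathcal H^1$ along $\mathbb S^1$. Put $w=\bar B/|B|$ on $\mathbb S^1$. If $\sum_{n<0}|n||\hat w(n)|^2<\infty$, then $w\in H^{1/2}(\mathbb S^1)$.*

*Proof.* Near a circle $\{|z|=r\}$ free of zeros, write $B=z^le^{f_1+f_2}$, with $f_1$ holomorphic inside the circle and $f_2$ holomorphic outside it. Then $z^{-l}e^{-f_2}B$ extends to a function in $\mathcal H^1(\mathbb D)$. Multiplying $w$ by a smooth unimodular function affects neither the hypothesis nor the conclusion. So we may assume that $B\in\mathcal H^1(\mathbb D)$.

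Write $B=\iota f^2$, with $\iota$ inner and $f\in\mathcal H^2$ outer. Then $w=\bar\iota\bar f/f$. Let $\mathcal T\phi=(\mathrm{Id}-P_-)(w\phi)$ be the Toeplitz operator on $\mathcal H^2$. For a polynomial $\phi$,
$$
\mathcal T(\iota f\phi)=(\mathrm{Id}-P_-)(\bar f\phi).
$$
Since $f(0)\ne0$, the right side runs through all polynomials. So $\mathcal T$ has dense range, and its polar decomposition $\mathcal T=\mathcal U|\mathcal T|$ satisfies $\mathcal U\mathcal U^*=\mathrm{Id}$. Hence $\mathrm{Id}-\mathcal T\mathcal T^*=\mathcal U(\mathrm{Id}-\mathcal T^*\mathcal T)\mathcal U^*$. Computing the traces in the basis $(z^l)_{l\ge0}$, with $|w|=1$ and (7), we obtain
$$
\sum_{n>0}n|\hat w(n)|^2=\operatorname{tr}(\mathrm{Id}-\mathcal T\mathcal T^*)\le\operatorname{tr}(\mathrm{Id}-\mathcal T^*\mathcal T)=\sum_{n<0}|n||\hat w(n)|^2<\infty. \qquad ∎
$$
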